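# Complete set of light dyons on the principal sheet of $\mathcal N=2$ supersymmetric gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dyons that become massless in pure $\mathcal N=2$ gauge theory are determined for every simple gauge group on the principal sheet of the moduli space, which is reached along rays from the origin. For all groups except $G_2$, the singular locus met by these rays consists of exactly $r h^\vee$ patches, where $r$ is the rank and $h^\vee$ the dual Coxeter number. For $B_r$, $C_r$ and $F_4$ there is also a singular cone through the origin. The charge on each patch is given explicitly. Modulo the charges that are massless at the origin, the light dyons form the root system of a simply laced algebra. For $G_2$ there are sixteen light dyons instead of eight. This settles, on the principal sheet, Kuchiev's conjecture on the number of light dyons, and corrects his formula for their charges.

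## 1 Introduction

This work determines the dyons that become massless in pure $\mathcal N=2$ gauge theory with an arbitrary simple gauge algebra $\mathfrak g$. Their charges are written explicitly, and the list is proved to be complete on the principal sheet of the moduli space.

Seiberg and Witten found two light dyons for $SU(2)$ [1], and six were found for $SU(3)$ in [2]. The solution for a general group is governed by a Toda curve [3], from which Hollowood derived a tower of vanishing charges for each simple root [4]. Vanishing cycles for the classical groups were studied in [5,6], the discriminant for $G_2$ in [7], and BPS quivers for nonsimply laced groups in [8]. Kuchiev [9] used the chiral symmetry and the $\mathcal N=1$ vacua to argue for a minimal set of $rh^\vee$ light dyons,

$$\mathcal G_{\alpha,m}=(\alpha^\vee,-m\alpha^\vee),\qquad \alpha\ \text{simple},\quad m\in Z_{h^\vee}. \tag{1.1}$$

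He conjectured that there are no others, and noted that $G_2$ might be an exception.

The charge of a massless dyon depends on the path along which the singularity is approached. With arbitrary paths the list is infinite even for $SU(2)$ [1,4], so the conjecture requires a choice of sheet. Here the periods are continued along rays from the origin. The resulting principal sheet is dense, so every singular point, including every Argyres–Douglas point [10], lies on its boundary. Counting a dyon and its antiparticle as one, we obtain the following.

- For simply laced $\mathfrak g$ there are exactly $rh^\vee$ light dyons. Their charges are given by (7.4), which differs from (1.1).
- For $B_r$, $C_r$ and $F_4$ some dyons are already massless at the origin. Up to the monodromy that they generate, there are exactly $rh^\vee$ further light dyons. These correspond to the positive roots of $A_{2r-1}$, $D_{r+1}$ and $E_6$ respectively.
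- For $G_2$ there are exactly $16=2rh^\vee$ light dyons.

In the simply laced case the same number of states is known as the stable spectrum at the origin, for $SU(N)$ from [11,12] and for all $ADE$ algebras from [13]. Lerche [11] described the expectation that these are the dyons responsible for the singularities. What is added in this case is the proof that the principal sheet has no other light dyon. For nonsimply laced groups, no complete list or count appears to have been given before.

The tools adapt known ideas. Critical values were used as coordinates by Looijenga and by Bessis [14], and on a real Weyl chamber by Looijenga and by Saito [15]. Twisted Coxeter elements are due to Springer [16], and the same labelling of roots occurs for quantum affine algebras [17]. The versions needed here are proved below.

Sections 2 and 3 collect the physical input. Sections 4–7 treat $\mathfrak g\ne G_2$, Section 8 treats $G_2$, and Section 9 compares with known results.

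## 2 Singularities of $\mathcal N=2$ gauge theories

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\omega_i$ the fundamental weights, and $C$ the open real Weyl chamber. Long roots have $\alpha^2=2$, and $\alpha_i^\vee=\nu_i\alpha_i$. For simply laced $\mathfrak g$ all roots are called long. We write $i\sim j$ for adjacent nodes of the Dynkin diagram.

The moduli space is $\mathfrak h/W$, where $\mathfrak h$ is the Cartan subalgebra and $W$ the Weyl group. Its coordinates are the basic invariants $u=u(A)$ of the classical scalar field. Their degrees are at most the Coxeter number $h<2h^\vee$, so they cannot mix with $\Lambda^{2h^\vee}$. The rays $u(sA)$, $s\geq0$, therefore have an invariant meaning.

For $\mathfrak g\neq G_2$ introduce a simply laced algebra $\tilde{\mathfrak g}$ with a diagram involution $\sigma$:

| $\mathfrak g$ | $\tilde{\mathfrak g}$ | $h^\vee$ | degrees of $\sigma$-odd invariants |
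|---|---|---|---|
| $A,D,E$ | $\mathfrak g\oplus\mathfrak g$ | $h$ | the degrees of $\mathfrak g$ |
| $B_r$ | $A_{2r-1}$ | $2r-1$ | $3,5,\dots,2r-1$ |
| $C_r$ | $D_{r+1}$ | $r+1$ | $r+1$ |
| $F_4$ | $E_6$ | $9$ | $5,9$ |

In each case $\tilde{\mathfrak g}$ has $2rh^\vee$ roots, and $\mathfrak h$ is the fixed subspace of $\sigma$ in $\tilde{\mathfrak h}$. Short roots of $\mathfrak g$ correspond to roots fixed by $\sigma$, and long roots to pairs exchanged by it. The $r$ even basic invariants of $\tilde W$ restrict to the $u$'s. Let $w$ be the odd invariant of highest degree, which is $h^\vee$. All invariants are taken with real coefficients.

Set the other odd invariants to zero. The discriminant of $\tilde W$, that is, the product of all roots, becomes a polynomial $P(u,t)$ in $u$ and $t=w^2$. It satisfies

$$P(u,0)\propto D_L^2\,D_S, \tag{2.1}$$

where $D_L$ and $D_S$ are the products of the long and of the short roots of $\mathfrak g$.

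The Seiberg–Witten geometry is the fibration of the deformed $ADE$ surface associated with the Toda curve [3,4,18]:

$$f(x_1,x_2,x_3;u)=\begin{cases}w & (A,D,E),\\ w\,x_1 & (B,C,F),\end{cases}\qquad w=z+\frac{\mu}{4z},\qquad \mu\propto\Lambda^{2h^\vee}. \tag{2.2}$$

In the first case $f$ is the deformed singularity of type $\mathfrak g$. In the second it is the deformation of the singularity of type $\tilde{\mathfrak g}$ that is even in $x_1$, and $(x_1,z)$ is identified with $(-x_1,-z)$. We take $\mu>0$.

Differentiation in $z$ shows that (2.2) can be singular in two ways. Either $w^2=\mu$ and the surface is singular, or, in the second case, $x_1=w=0$ and a short root vanishes. Hence the singular locus is

$$\mathcal D_0\cup\mathcal D_1,\qquad \mathcal D_0=\{D_S=0\},\quad \mathcal D_1=\{P(u,\mu)=0\}. \tag{2.3}$$

The cone $\mathcal D_0$ is empty for simply laced $\mathfrak g$.

The surface with $u=0$, $w\ne0$ is smooth, by Euler's relation. Since $P$ has weight $2rh^\vee$, it follows that

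$$P(u,t)=\mathrm{const}\cdot\prod_{j=1}^r\big(t-t_j(u)\big),\qquad \mathrm{const}\neq0. \tag{2.4}$$

The *critical values* $t_j$ have weight $2h^\vee$.

## 3 Monopoles and dyons

A charge $\mathcal G=(g,q)$ lies in the sum $\Gamma$ of the coroot and root lattices, and its central charge is $g\cdot A_D+q\cdot A$. The pairing and the monodromy around a massless dyon are [2]

$$\langle\mathcal G,\mathcal G'\rangle=g\cdot q'-g'\cdot q,\qquad T_{\mathcal G}\,\mathcal G'=\mathcal G'+\langle\mathcal G',\mathcal G\rangle\,\mathcal G. \tag{3.1}$$

Define

$$\mathcal G_i(\tau)=(\alpha_i^\vee,\tau\alpha_i^\vee),\qquad X_i=(\alpha_i^\vee,0),\qquad Y_i=(\alpha_i^\vee,\alpha_i). \tag{3.2}$$

Thus $X_i=\mathcal G_i(0)$ and $Y_i=\mathcal G_i(1/\nu_i)$ form a basis of $\Gamma$, and

$$\langle\mathcal G_i(\tau),\mathcal G_j(\tau')\rangle=(\tau'-\tau)\,\alpha_i^\vee\cdot\alpha_j^\vee. \tag{3.3}$$

Consider the fields

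$$A=e^{\mathrm i\pi\tau/h^\vee}A_0,\qquad \tau\in\mathbb R,\quad A_0\in C. \tag{3.4}$$

At weak coupling the one-loop prepotential gives $A_D=e^{\mathrm i\pi\tau/h^\vee}A_D(A_0)-\tau A$, with $A_D(A_0)$ imaginary.

Near a generic point of the wall $\alpha_i\cdot A=0$, at large $A$, the theory reduces to $SU(2)\times U(1)^{r-1}$. Normalize the $SU(2)$ modulus $\hat u$ so that the two singular branches lie at $\hat u=\pm1$ and $\hat u$ grows to $+\infty$ inside $C$. The formula for $A_D$ shows that $\arg\hat u=\pi\nu_i\tau$ far from these branches. The rank one solution [1] then gives the following rule, which also reproduces the towers of [4].

> **(W)** A path coming from infinity through the half-plane $k\pi<\arg\hat u<(k+1)\pi$ finds the dyon $(\alpha_i^\vee,k\alpha_i)$ at $\hat u=(-1)^k$, and the dyon $(\alpha_i^\vee,(k+1)\alpha_i)$ at $\hat u=(-1)^{k+1}$.

The singular locus and the rule (W) are the only physical input used below.

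Let $\mathcal U$ be the set of points whose segment to the origin misses $\mathcal D_1$. Equivalently, no $t_j$ lies on the cut $[\mu,\infty)$. This set is open, dense and star-shaped. The *principal sheet* is $\mathcal U\setminus\mathcal D_0$. For $SU(2)$ it is the $u$-plane cut from the two singular points to infinity.

A point of $\mathcal D_1$ is *visible* if exactly one $t_j$, counted with multiplicity, lies on the cut. That value then equals $\mu$. The visible points form a smooth hypersurface $V$, whose connected components we call *patches*.

A dyon is *light on the principal sheet* if it becomes massless at the end of a path in $\mathcal U\setminus\mathcal D_0$ leading to a patch or to a generic point of $\mathcal D_0$. We will see that $V$ is dense in $\mathcal D_1$, so no branch of the singular locus is omitted.

## 4 Vanishing critical values

Let $n(A)$ be the rank of the set of roots of $\mathfrak g$ orthogonal to $A\in\mathfrak h$. Let $k(A)$ be the number of vanishing $t_j$, with multiplicity. We show that

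$$k(A)\le n(A). \tag{4.1}$$

Fix $u=u(A)$ and consider the line in $\tilde{\mathfrak h}/\tilde W$ parametrized by $w$. The involution $\sigma$ acts on it by $w\to-w$. Choose a large $w_0$ such that the diameter $[-w_0,w_0]$ contains no zero of $P(u,w^2)$ other than $w=0$. Let $b\in\tilde{\mathfrak h}$ lie over $w_0$. A path from $w_0$ to $-w_0$ that avoids the zeros lifts to a path from $b$ to $cb$, with a unique $c\in\tilde W\sigma$. We compare two such paths.

The first is the large semicircle. Its element $c$ does not change when $u$ is scaled to zero. At $u=0$ homogeneity gives $cb=\zeta b$, with $\zeta=e^{\mathrm i\pi/h^\vee}$. The differentials of the basic invariants at the regular point $b$ are then a basis of eigenvectors of $c$. An invariant of degree $d$ gives the eigenvalue $\zeta^{1-d}$ if it is even and $-\zeta^{1-d}$ if it is odd. Even degrees satisfy $2\le d<2h^\vee$ and odd ones $2\le d\le h^\vee$. So no eigenvalue equals 1, and $c$ has no fixed vector.

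The second path is the diameter, with a small detour around $w=0$. Choose $b$ so that the lift of the radius ends at $A$. The lift of the detour stays near $A$, and the two halves of the diameter are exchanged by $\sigma$. The resulting element is therefore $v\sigma$, where $v\in\tilde W$ fixes $A$. Since $v$ is a product of reflections fixing $A$, the element $v\sigma$ fixes a subspace of $\mathfrak h$ of dimension $r-n(A)$.

The two paths differ by a loop around $r-k(A)$ zeros. A small parallel shift of the line makes these zeros simple, and each then contributes one reflection. Thus $c$ is a product of $r-k(A)$ reflections times $v\sigma$. It would have a fixed vector if $r-n(A)>r-k(A)$. This proves (4.1).

In particular, all $t_j$ vanish only at $u=0$. The weighted homogeneous map from $u$ to the unordered set $\{t_j\}$ is therefore finite, and hence proper and open. Openness shows that $\mathcal U$ is dense, and that $V$ is dense in $\mathcal D_1$.

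The restriction of this map sends $V$ properly and openly to the space of unordered $(r-1)$-tuples in $\mathbb C\setminus[\mu,\infty)$. That space is connected, so each patch maps onto it. Each patch thus contains a point where $r-1$ critical values vanish, and there $n(A)\ge r-1$ by (4.1). We conclude that

> *every patch contains a point $A=\lambda\,\omega_i$, with $\lambda\in\mathbb C$, on the line of a fundamental weight.*

## 5 Real values of the scalar field

We next show that on $C$ the critical values are real and serve as coordinates.

Let $J$ be the matrix of scalar products of the gradients of the basic invariants of $\tilde W$. Its determinant is proportional to the discriminant. The entry for invariants of degrees $d,d'$ has weight $d+d'-2$. Split the invariants into even and odd ones. Weights and parity then force

$$J=\begin{pmatrix}E_0+tE_1& wF\\ wF^T& O\end{pmatrix}, \tag{5.1}$$

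where the blocks $E_0,E_1,F,O$ are real polynomials in $u$.

For $A\in C$ the matrix $J$ is positive definite at $w=0$, and so are $E_0$ and $O$. Therefore

$$P\propto\det O\cdot\det(E_0+tK),\qquad K=E_1-FO^{-1}F^T. \tag{5.2}$$

The $t_j$ are eigenvalues of a definite real symmetric pencil. They are real and nonzero, and the eigenvectors form a basis. On each eigenspace $K=-E_0/t_j$ is a definite form.

At $w=\sqrt{t_j}$ a covector $\xi\in\ker J$ is determined by its even part $\xi_e$, which is an eigenvector of the pencil. Substituting its odd part $-wO^{-1}F^T\xi_e$ gives

$$(\partial_wJ)(\xi,\xi')=2w\,K(\xi_e,\xi'_e),\qquad \xi,\xi'\in\ker J. \tag{5.3}$$

Near this point $\tilde{\mathfrak h}/\tilde W$ is the product of a flat factor and the quotients for the irreducible factors of the stabilizer. The kernel of $J$ is spanned by the differentials of the basic invariants of those factors. We claim that every factor is $A_1$.

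Suppose some factor has Coxeter number $h'>2$, and let $v$ be its invariant of degree $h'$. The hyperplane $dv=0$ is the tangent cone of the corresponding branch of the discriminant. Complex conjugation, combined with $\sigma$ if $w$ is imaginary, permutes the branches. So it sends $\xi=dv$ to a multiple $\xi'$ of the analogous covector $dv'$ of the same or another factor, and $\xi'_e=\bar\xi_e$.

For different factors $J(dv,dv')$ vanishes identically. For the same factor it has weight $2h'-2>h'$, so it vanishes to second order. In both cases (5.3) gives $K(\xi_e,\bar\xi_e)=0$. This contradicts definiteness and proves the claim.

The discriminant is thus locally a product of coordinates $v_1\cdots v_n$, where $n$ is the multiplicity of $t_j$. Each $v_l$ has a simple zero in $w$. This zero defines a holomorphic critical value, whose differential is proportional to $(dv_l)_e$. These differentials form a basis of eigenvectors of the pencil. Hence *the $t_j$ are local holomorphic coordinates near every point of $C$*, even where their values coincide.

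Since $C$ is simply connected, the $t_j$ are defined globally on it and give a local diffeomorphism to an open orthant. This map is proper, by finiteness and (2.1). It is therefore a diffeomorphism. It extends continuously to a map of $\bar C$ onto the closed orthant.

By (2.1) and (4.1), exactly one critical value vanishes in the interior of each wall, and it is the same one along the wall. Every $t_j$ arises in this way, since a point where only $t_j$ vanishes lies on some closed wall. We may therefore number them so that, on $\bar C$,

$$t_i=0\quad\Longleftrightarrow\quad\alpha_i\cdot A=0. \tag{5.4}$$

Put $p_i=0$ if $t_i>0$ on $C$, and $p_i=1$ if $t_i<0$. Near the wall of a long root, the discriminant of $\tilde W$ has two real factors exchanged by $w\to-w$. Each has a simple zero in $w$, which must be real. So $p_i=0$ for long roots.

By (2.1), the $SU(2)$ modulus near the $i$-th wall is

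$$\hat u=\sqrt{t_i/\mu}\quad(\text{long}),\qquad \hat u=(-1)^{p_i}(2t_i/\mu-1)\quad(\text{short}). \tag{5.5}$$

In particular, $\mu>0$ puts the long-root monopole at real $A$, in agreement with (W).

## 6 Chiral transformations for dyon charges

Return to the family (3.4), and use $s_i=|t_i(A_0)|/\mu$ as coordinates on $C$. The critical values are $e^{2\pi\mathrm i\tau}t_i(A_0)$. So the family meets the singular locus exactly along the *ridges*

$$s_i=1,\qquad \tau\in\mathbb Z+p_i/2. \tag{6.1}$$

The strips between consecutive values $\tau\in\frac12\mathbb Z$ contain no singularities.

Fix the semiclassical basis of charges in the strip $0<\tau<\frac12$. There are two natural ways to continue it in $\tau$. The *outer* basis is continued through the region where all $s_i>1$, and it is the semiclassical one. The *inner* basis is continued through the region where all $s_i<1$, which lies on the principal sheet.

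Where the other $s_l$ are large, (W) and (5.5) show that the ridge (6.1) carries the outer charge $\mathcal G_i(\tau)$. By Section 5, ridges intersect only at normal crossings of the singular locus. The charge is therefore the same along the whole ridge.

In the same way, for a short root $\alpha_j$ the cone $\mathcal D_0$, approached at the $j$-th wall inside the strip $0<\tau<\frac12$, carries the charge

$$\kappa_j=\mathcal G_j\big(\tfrac12(1-p_j)\big)=\begin{cases}Y_j,&p_j=0,\\ X_j,&p_j=1.\end{cases} \tag{6.2}$$

This fixes the remaining signs. Let $i\sim j$ with $\alpha_j$ short. The ridge $s_i=1$, $\tau=p_i/2$ reaches the wall $s_j=0$. At a generic point there it crosses $\mathcal D_0$ transversally, since the rays are tangent to the cone and transverse to $t_i=\mu$. The two monodromies commute, so $\langle\mathcal G_i(p_i/2),\kappa_j\rangle=0$. By (3.3) this means $p_i+p_j=1$. Hence

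> *$p_i=0$ on long nodes, and $p_i=1,0,1,\dots$ along the short nodes, starting next to the long ones.*

Crossing the value $\tau$ on the inner side and on the outer side differ by a loop around all ridges at that value. Its monodromy is the commuting product

$$T(\tau)=\prod_{i:\ \tau-p_i/2\in\mathbb Z}T_{\mathcal G_i(\tau)}. \tag{6.3}$$

All these loops have the same orientation in the plane of the critical value, so the orientation can be read off from $SU(2)$. There the dyon with outer charge $\mathcal G(2)$ is the original monopole when reached from the inside, and indeed $T_{\mathcal G(1)}\mathcal G(2)=-\mathcal G(0)$.

The inner charge of a ridge at $\tau\geq0$ is therefore $T(\frac12)T(1)\cdots T(\tau)\,\mathcal G_i(\tau)$. Let $M(g,q)=(g,q+g)$ be the semiclassical chiral transformation, so that $MT(\tau)M^{-1}=T(\tau+1)$. The inner charge at $\tau=m+p_i/2$ becomes

$$\gamma_{i,m}=\Theta^m\,\mathcal G_i(p_i/2),\qquad \Theta=T(\tfrac12)\,T(1)\,M. \tag{6.4}$$

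Thus on the principal sheet the chiral symmetry acts by $\Theta$ rather than by $M$, which was used to obtain (1.1).

To evaluate $\Theta$, note that (3.3) gives

$$T(\tau')\,\mathcal G_i(\tau)=\mathcal G_i(\tau)+(\tau'-\tau)\sum_l(\alpha_i^\vee\cdot\alpha_l^\vee)\,\mathcal G_l(\tau'),$$

where $l$ runs over the factors of $T(\tau')$. Here $\alpha_i^\vee\cdot\alpha_l^\vee$ equals $2\nu_i$ for $l=i$, $-1$ for adjacent long nodes, and $-2$ for other adjacent nodes. Let $S_i$ be the sum of $Y_j$ over the neighbours $j\sim i$ with $p_j=1$. Then

$$\begin{array}{lll}
\text{long:}&\Theta X_i=Y_i+S_i,&\Theta Y_i=-X_i+S_i+\sum_{l\sim i,\ l\ \text{long}}\Theta X_l,\\[3pt]
\text{short, }p_i=0:&\Theta X_i=2Y_i-X_i+S_i,&\Theta Y_i=-Y_i,\\[3pt]
\text{short, }p_i=1:&\Theta X_i=-X_i,&\Theta Y_i=-Y_i-2X_i+\sum_{l\sim i}\Theta X_l.
\end{array} \tag{6.5}$$

In particular $\Theta\kappa_j=-\kappa_j$.

## 7 Complete set of light dyons

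### 7.1 Monodromy on the principal sheet

Scaling contracts every loop on the principal sheet into a neighbourhood of the origin. Its fundamental group is therefore that of the complement of $\mathcal D_0$.

By Brieskorn's theorem [19], the fundamental group of the complement of the classical discriminant is generated by loops around the walls of one chamber. It maps onto the fundamental group of the complement of $\mathcal D_0$, and the loops around long walls become trivial. So the monodromy group of the principal sheet is

$$H=\langle\,T_{\kappa_j}:\ \alpha_j\ \text{short}\,\rangle. \tag{7.1}$$

The cone is irreducible, since the short roots form one Weyl orbit. Its light dyons are therefore $\pm H\kappa_j$.

Let $\Gamma_0$ be the span of the $\kappa_j$. These charges are massless at the origin. The group $H$ acts trivially on $\Gamma/\Gamma_0$, so each patch has a well defined charge in $\Gamma/\Gamma_0$, up to sign. For simply laced $\mathfrak g$ both $H$ and $\Gamma_0$ are trivial.

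### 7.2 Number of patches

By Section 4, each patch contains a point $\lambda\omega_i$. At $\omega_i$ only $t_i$ is nonzero, by (5.4). The condition $\lambda^{2h^\vee}t_i(\omega_i)=\mu$ then places this point at the end of a ridge (6.1), where $s_l=0$ for $l\ne i$. Thus every patch contains the part $s_l<1$ of some ridge, and carries the charge $\gamma_{i,m}$.

The shift $m\to m+h^\vee$ reverses the sign of $A$, and $-\omega_i$ is Weyl conjugate to a fundamental weight. So it suffices to take $0\le m<h^\vee$. There are *at most $rh^\vee$ patches*.

To prove equality, define a basis of $\Gamma/\Gamma_0$ by

$$\beta_i=-X_i\ \ (p_i=0),\qquad \beta_i=Y_i\ \ (p_i=1),\qquad \beta_i'=Y_i\ \ (\alpha_i\ \text{long}).$$

Build a diagram on these vectors. For adjacent long nodes $i\sim l$, join $\beta_i$ to $\beta_l'$ and $\beta_i'$ to $\beta_l$. Join a short node to all vectors belonging to its neighbours. The result is the Dynkin diagram of $\tilde{\mathfrak g}$, with $\sigma$ exchanging $\beta_i$ and $\beta_i'$. This identifies $\Gamma/\Gamma_0$ with the root lattice of $\tilde{\mathfrak g}$.

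Let $R_p$ be the product of the commuting reflections in the $\beta_i$ with $p_i=p$. Modulo $\Gamma_0$, equations (6.5) read

$$\begin{aligned}
\Theta\beta_i&=-\sigma\beta_i-S_i&&(p_i=0),\\
\Theta\beta_i'&=\beta_i+S_i-\textstyle\sum_{l\sim i,\ l\ \text{long}}\Theta\beta_l&&(\alpha_i\ \text{long}),\\
\Theta\beta_i&=-\beta_i-\textstyle\sum_{l\sim i}\Theta\beta_l&&(p_i=1).
\end{aligned}$$

Applying the reflections to the same vectors gives the same expressions. So $\Theta$ is a twisted Coxeter element,

$$\Theta=R_1\,\sigma\,R_0\quad\text{on }\Gamma/\Gamma_0. \tag{7.2}$$

This element has no fixed vector. Indeed, write it as $\sigma$ followed by $r$ reflections, one from each $\sigma$-orbit of simple roots. If it fixes $x$, then $x-\sigma x$ is a combination of those $r$ roots whose $\sigma$-average is zero. Hence $x=\sigma x$, and each of the $r$ reflections fixes $x$. So $x$ is orthogonal to all simple roots, and $x=0$.

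Every $\Theta$-orbit of roots therefore sums to zero, and contains a positive root that $\Theta$ makes negative. By (7.2), such a root is either $\beta_i$ with $p_i=0$, or $-\Theta^{-1}\beta_i$ with $p_i=1$. Every root of $\tilde{\mathfrak g}$ thus has the form $\pm\Theta^m\beta_i=\pm\gamma_{i,m}$.

There are $rh^\vee$ pairs of opposite roots, and different pairs must come from different patches. Together with the upper bound, this proves the main result.

> **Result for $\mathfrak g\ne G_2$.** There are exactly $rh^\vee$ patches. The light dyons on the principal sheet are precisely
> $$\pm H\,\Theta^m\mathcal G_i(p_i/2)\quad(1\le i\le r,\ 0\le m<h^\vee)\qquad\text{and}\qquad\pm H\kappa_j, \tag{7.3}$$
> with $\Theta$ given by (6.5). Modulo $\Gamma_0$, the patches correspond bijectively to the pairs of opposite roots of $\tilde{\mathfrak g}$.

For $B_r$, $C_r$ and $F_4$ the group $H$ cannot be dropped, since $T_{\kappa_j}$ shifts $\gamma_{j,0}$ by $\pm2\kappa_j$.

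### 7.3 Simply laced groups

Let $I$ be the adjacency matrix of the Dynkin diagram. Define matrices $[m]$ by $[0]=0$, $[1]=1$ and $[m+1]+[m-1]=I\,[m]$. The first line of (6.5) gives $\gamma_{i,m+1}+\gamma_{i,m-1}=\sum_lI_{il}\gamma_{l,m}$. Hence the $rh^\vee$ light dyons are

$$\gamma_{i,m}=\Big(\sum_l\big([m]-[m-1]\big)_{il}\,\alpha_l,\ \ \sum_l[m]_{il}\,\alpha_l\Big),\qquad 0\le m<h^\vee. \tag{7.4}$$

Replacing $I$ by the number 2 gives $[m]=m$ and recovers (1.1), with the opposite sign convention for $m$. The charges (1.1) are not periodic in $m$. The set (7.4) closes, up to signs, after $h^\vee$ steps.

### 7.4 The $\mathcal N=1$ vacua

Take the point of $\bar C$ with $s_i=1$ for $p_i=0$ and $s_i=0$ for $p_i=1$. There the $r$ mutually local monopoles $X_i$ are massless. This point and its chiral images give the $h^\vee$ vacua of the $\mathcal N=1$ theory, and the dyons that condense in the $m$-th vacuum are $\Theta^mX_i$.

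For $p_i=1$ these charges are independent of $m$, up to sign. So for $B_r$, $C_r$ and $F_4$ fewer than $rh^\vee$ distinct dyons suffice to describe all the vacua. For $F_4$ the number obtained is $3\cdot9+1=28$.

## 8 Gauge group $G_2$

### 8.1 Number of patches

The singular locus is given by Eq. (10) of [7]. Replace the variables $u,v,\Lambda_H^4$ of that paper by $3U,4v,2\sqrt\mu$. The locus becomes

$$27v^2-27U^3v+54Uv\,\epsilon-9U^2\epsilon^2+16\epsilon^3=0,\qquad\epsilon=\pm\sqrt\mu. \tag{8.1}$$

The chamber $C$ is $U>0$, $0<v<U^3$. The long root $\alpha_1$ vanishes at $v=U^3$ and the short root $\alpha_2$ at $v=0$. The origin is regular, so there is no cone.

As a cubic in $\epsilon$, equation (8.1) has the roots

$$\epsilon_k=3x_k(U-x_k),\qquad 4x_k^3-3Ux_k^2=v. \tag{8.2}$$

They satisfy $\sum\epsilon_k=\frac9{16}U^2$ and $\sum_{k<l}\epsilon_k\epsilon_l=\frac{27}8Uv$. The definitions of Section 3 apply with $t_k=\epsilon_k^2$.

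The singular locus is parametrized by pairs $(U,x)$ with $3x(U-x)=\pm\sqrt\mu$. The ratio $\lambda=x/U$ makes this curve an unbranched fourfold cover of the sphere punctured at $\lambda=0,1$. The chiral symmetry permutes its sheets.

A point $\lambda$ is *hidden*, that is, not visible, when another solution $\lambda'$ of (8.2) has $\epsilon'/\epsilon$ real and of modulus at least 1. To find these points we may scale $U$ to 1. The pairs $(\lambda,\lambda')$ form a conic, parametrized by

$$\lambda=\frac{3(1-\xi)}{2(3+\xi^2)},\qquad\lambda'=\frac{3(1+\xi)}{2(3+\xi^2)},\qquad\chi\equiv\frac{\epsilon'-\epsilon}{\epsilon'+\epsilon}=\frac{2\xi^3}{3-\xi^2}. \tag{8.3}$$

The hidden points are those with $\chi\in[0,\infty]$. They are of two kinds.

Real $\xi$ contribute the intervals $[0,\sqrt3]$ and $[-\infty,-\sqrt3]$. Their images fill the segment $\frac14(1-\sqrt3)\le\lambda\le\frac14(1+\sqrt3)$.

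The cubic $2\xi^3+\chi\xi^2-3\chi$ has discriminant $12\chi^2(\chi^2-81)$. So nonreal $\xi$ occur for $0<\chi<9$, and they form two conjugate arcs from $\xi=0$ to $\xi=-3$. Both ends of each arc map to $\lambda=\frac12$. At $\chi=1$ both arcs pass through $\lambda=1$.

There are no other intersections. To see this, note first that if $v$ and $\epsilon_k$ are real, then $x_k$ is real. Otherwise $\operatorname{Re}x_k=\frac12$, which gives $\operatorname{Im}v=-4(\operatorname{Im}x_k)^3\ne0$. Hence a real $\lambda\neq0,1$ cannot be hidden by a nonreal $\lambda'$. Nor can a nonreal $\lambda$ be hidden by both other roots. In that case the sum rules after (8.2) would make all $\epsilon_k$ and $v$ real.

The hidden set is thus a graph with four edges joining $\lambda=\frac12$ to $\lambda=1$, and two real segments hanging from $\lambda=\frac12$. Its complement consists of four discs, each touching $\lambda=1$. Each disc lifts to four patches. Therefore *there are exactly 16 patches*.

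### 8.2 Charges

On $C$ one root $\epsilon_1$ lies in $(0,\frac9{16}U^2)$. The other two are nonreal, with positive real part and arguments $\pm\pi\delta$, where $0<\delta<\frac12$ depends on $A_0$. The family (3.4) multiplies all roots by $e^{\mathrm i\pi\tau}$. So it has ridges at $\tau\in\mathbb Z$ and $\tau\in\mathbb Z\pm\delta$. We fix the basis of charges in the strip $0<\tau<\delta$.

By (W), the ridges at integer $\tau$ have outer charge $\mathcal G_1(\tau)$. Near the short wall, (8.2) puts the two branches at $v\simeq-\mu/(3U)\pm2\mu^{3/2}/(27U^3)$. Hence $\hat u$ is, to leading order, a positive multiple of

$$|v|\,e^{3\pi\mathrm i\tau}+\frac{\mu}{3|U|}\,e^{\pi\mathrm i\tau}.$$

For $\tau$ near $\frac12$ and decreasing $|v|$, this point comes from infinity through the half-plane $\pi<\arg\hat u<2\pi$. It crosses the real axis at a position proportional to $\sin2\pi\tau/\sin3\pi\tau$, which moves from negative to positive values as $\tau$ passes $\frac12$. By (W), the ridges at $\delta$ and $1-\delta$ therefore have outer charges $Y_2$ and $Y_2'=2Y_2-X_2$.

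The argument of Section 6 now gives $\Theta=T_{Y_2}T_{Y_2'}T_{Y_1}M$. Using (3.3) with $\alpha_1^\vee\cdot\alpha_2^\vee=-3$ and $\alpha_2^\vee\cdot\alpha_2^\vee=6$, one finds

$$\begin{aligned}
\Theta X_2&=-Y_2,&\Theta Y_2&=Y_1,\\
\Theta Y_1&=Y_2-X_1-2X_2,&\Theta X_1&=Y_1+2Y_2-X_2.
\end{aligned} \tag{8.4}$$

It follows that $\Theta^4=-1$ and $X_1=-(2+\Theta+\Theta^{-1})X_2$.

All four discs reach $\lambda=1$, which is the weak coupling region near the long wall. There $\hat u=\epsilon_1/\sqrt\mu$. Take large $|U|$ with $\arg U=\pi\tau/2$, $0<\tau<1$, and take $\hat u$ in the upper half-plane. By (W), the points $\hat u=\pm1$ have outer charges $X_1$ and $Y_1$ throughout this region.

Since $1-\lambda\simeq\pm\sqrt\mu/(3U^2)$, these two points together make one full turn around $\lambda=1$ as $\tau$ varies. So they visit all four discs. The region is crossed by the cuts of the two large roots, near $\tau=\delta$ and $\tau=1-\delta$. In the three resulting intervals the charges on the principal sheet are

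$$\begin{array}{lll}
0<\tau<\delta:&X_1,&Y_1=-\Theta^2X_2,\\[3pt]
\delta<\tau<1-\delta:&T_{Y_2}X_1=-(2+\Theta^{-1})X_2,&T_{Y_2}Y_1=-\Theta(2+\Theta)X_2,\\[3pt]
1-\delta<\tau<1:&T_{Y_2}T_{Y_2'}X_1=\Theta^3X_2,&T_{Y_2}T_{Y_2'}Y_1=\Theta X_1.
\end{array}$$

Every patch is a chiral image of one met here, so the list is complete.

> **Result for $G_2$.** The light dyons on the principal sheet are the following sixteen charges and their negatives. An entry $(g_1,g_2;q_1,q_2)$ means $g=g_1\alpha_1^\vee+g_2\alpha_2^\vee$ and $q=q_1\alpha_1+q_2\alpha_2$.

| $\gamma$ | $\gamma$ | $\Theta\gamma$ | $\Theta^2\gamma$ | $\Theta^3\gamma$ |
|---|---|---|---|---|
| $X_1$ | $(1,0;0,0)$ | $(1,1;1,2)$ | $(1,0;2,2)$ | $(-1,-1;1,2)$ |
| $X_2$ | $(0,1;0,0)$ | $(0,-1;0,-1)$ | $(-1,0;-1,0)$ | $(1,1;0,-1)$ |
| $(2+\Theta)X_2$ | $(0,1;0,-1)$ | $(-1,-2;-1,-2)$ | $(-1,1;-2,-1)$ | $(2,1;0,-2)$ |
| $(2+\Theta^{-1})X_2$ | $(-1,1;0,1)$ | $(0,-1;0,-2)$ | $(-2,-1;-2,-1)$ | $(1,2;-1,-2)$ |

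The first two rows are the chiral images of the two monopoles, and contain the $rh^\vee=8$ dyons expected in [9]. The last two rows are additional.

## 9 Comparison with known results

### 9.1 Gauge group $SU(2)$

Here $I=0$, and (7.4) gives $(\alpha,0)$ and $(\alpha,\alpha)$. These are the monopole and the dyon of [1].

### 9.2 Gauge group $SU(3)$

Equation (7.4) gives $X_1,X_2,Y_1,Y_2$, together with $(\alpha_2-\alpha_1,\alpha_2)$ and $(\alpha_1-\alpha_2,\alpha_1)$. The single change of basis $T_{X_1}$ turns them, in this order, into

$$(\alpha_1,0),\quad(\alpha_2,0),\quad(-\alpha_1,\alpha_1),\quad(\alpha_1+\alpha_2,\alpha_2),\quad(\alpha_2,\alpha_2),\quad(-\alpha_1-\alpha_2,\alpha_1).$$

Up to signs, these are the six charges of [2], as quoted in [9]. The comparison with (1.1) in [9] required different transformations for different pairs of dyons.

### 9.3 Gauge group $SO(5)$

Let $\alpha_2$ be the short root. Then $p_2=1$, $\kappa_2=X_2$, and $H$ is generated by $T_{X_2}$. The six patches carry

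$$\begin{aligned}
&X_1,&&Y_1+Y_2,&&Y_1+Y_2-X_1-2X_2,\\
&Y_2,&&Y_1-2X_2,&&Y_2-X_1+2X_2.
\end{aligned}$$

Modulo $X_2$ these are the roots of $A_3$, up to sign. Each charge in the first line is local with respect to $X_2$. The three pairs so formed account for the three $Z_3$-related points with mutually local massless dyons found in [5].

## 10 Conclusions

The light dyons on the principal sheet have been determined for every simple gauge group, starting from the Seiberg–Witten discriminant and the rank one solution. The count $rh^\vee$ conjectured in [9] is exact for simply laced groups. For $B_r$, $C_r$ and $F_4$ it is exact for the dyons away from the cone, taken modulo the monodromy at the origin. For $G_2$ it fails, and the correct number is sixteen.

The chiral symmetry does generate the charges from a few initial dyons, as proposed in [9]. On the principal sheet, however, it acts through $\Theta$, which includes the monodromies of the light dyons themselves. These results concern the charges that become massless. Their stability as BPS particles elsewhere in the moduli space is a separate question and has not been addressed.

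## References

[1] N. Seiberg and E. Witten, Nucl. Phys. B426 (1994) 19, hep-th/9407087.

[2] A. Klemm, W. Lerche and S. Theisen, Int. J. Mod. Phys. A11 (1996) 1929, hep-th/9505150.

[3] E. Martinec and N. Warner, Nucl. Phys. B459 (1996) 97, hep-th/9509161.

[4] T. J. Hollowood, Adv. Theor. Math. Phys. 2 (1998) 335, hep-th/9710073.

[5] U. Danielsson and B. Sundborg, Phys. Lett. B358 (1995) 273, hep-th/9504102.

[6] J. Seo and K. Dasgupta, arXiv:1203.6357.

[7] K. Landsteiner, J. M. Pierre and S. B. Giddings, hep-th/9609059.

[8] S. Cecotti and M. Del Zotto, arXiv:1207.7205.

[9] M. Yu. Kuchiev, *Charges of dyons in $\mathcal N=2$ supersymmetric gauge theory*, arXiv preprint, May 2008.

[10] P. C. Argyres and M. R. Douglas, Nucl. Phys. B448 (1995) 93, hep-th/9505062.

[11] W. Lerche, hep-th/0006100.

[12] M. Alim, S. Cecotti, C. Córdova, S. Espahbodi, A. Rastogi and C. Vafa, arXiv:1112.3984.

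[13] P. Longhi and C. Y. Park, arXiv:1601.02633.

[14] E. Looijenga, Invent. Math. 23 (1974) 105; D. Bessis, Ann. of Math. 181 (2015) 809.

[15] E. Looijenga, Compositio Math. 37 (1978) 51; K. Saito, Publ. RIMS 40 (2004) 1337.

[16] T. A. Springer, Invent. Math. 25 (1974) 159.

[17] R. Fujita and S.-j. Oh, arXiv:2007.03159.

[18] A. Klemm, W. Lerche, P. Mayr, C. Vafa and N. Warner, Nucl. Phys. B477 (1996) 746, hep-th/9604034; W. Lerche and N. Warner, hep-th/9608183.

[19] E. Brieskorn, Invent. Math. 12 (1971) 57.
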